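\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Sharp Bound in the Occupancy Scheme]{A Sharp Bound for the Number of Occupied Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $n$ balls be allocated independently to boxes with arbitrary frequencies. We ask how large the probability of occupying exactly $k$ boxes can be. For all sufficiently large $n$ and every $k<n$, we show that the maximum is attained only by equiprobable boxes. This establishes, for all but finitely many pairs $(n,k)$, the sharp bound predicted by a conjecture of Zhu on the number of distinct values in an exchangeable sequence.
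\end{abstract}

\maketitle

\section{Introduction}

In the occupancy scheme, each of $n$ balls independently selects box $j$ with probability $p_j$. The number $K_n$ of occupied boxes is the number of distinct values in an i.i.d.\ sample. Its limit theory, which goes back to Karlin~\cite{Karlin}, is well developed; see~\cite{GHP, Hwang}. Far less is known about the constraints on the law of $K_n$ that hold for all frequencies.

For $N$ equiprobable boxes the probability of $K_n=k$ is $S(n,k)(N)_k/N^n$, where $S(n,k)$ is a Stirling number of the second kind and $(N)_k$ is the falling factorial. Working on a problem suggested by Pitman, Zhu conjectured that every possible law of $K_n$ is a mixture of these laws, with $N=\infty$ allowed; see Conjecture~2(ii) in the first preprint version of~\cite{Zhu}. For the individual probabilities this predicts the bound
\begin{equation}\label{main}
\PP[K_n=k]\leq M(n,k):=\max_{N\geq k}\frac{S(n,k)\,(N)_k}{N^n},\qquad 1\leq k<n.
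\end{equation}
Zhu proved the mixture representation for $n=3$, and proved (\ref{main}) for $k=2$, extending Pitman's bound $\PP[K_3=2]\leq 3/4$. The journal version of~\cite{Zhu} also credits contributions of Yakubovich. The case $k=n-1$ amounts to finding the inducibility of a clique with one edge removed, which was done by Liu, Mubayi and Reiher~\cite{LMR}.

In this paper we prove (\ref{main}) for all $k$ once $n$ exceeds an absolute constant, and show that only equiprobable boxes give equality. We have not computed the constant, and the finitely many remaining pairs $(n,k)$ are not covered by our proof. The mixture representation is neither used nor asserted.

In statistical terms, the result says that the classical maximum likelihood estimate of the number of equally abundant species~\cite{Harris} is also the nonparametric maximum likelihood estimate based on $K_n$. Closely related work maximises the probability of a given partition of the sample; see~\cite{OSVZ}, and~\cite{LMZ} for nearly equal blocks. In that problem uniformity may fail. For instance, the partition $(n-1,1)$ is exponentially unlikely for equiprobable boxes, but has probability at least $1/e$ for the frequencies $(1-1/n,1/n)$.

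Approximating the two sides of (\ref{main}) is not enough, because many nonuniform schemes are asymptotically optimal. We show instead that a nonuniform maximiser produces a nearby scheme in which two adjacent values of the occupancy count are tied, and yet the last ball has not favoured the larger value. The effect of the last ball is expressed through singletons by exchangeability, and asymptotics are needed only to find its sign.

Section~\ref{s:problem} states the result, and Sections~\ref{s:poisson} and~\ref{s:bernstein} collect the estimates. In Section~\ref{s:optimal} we construct the tie. It is excluded in Section~\ref{s:small} when the variance is small and in Section~\ref{s:gauss} when it is large. The last section gives consequences for random frequencies and for graphs.

\section{The extremal problem}\label{s:problem}

Let $\nabla$ be the set of sequences $p_1\geq p_2\geq\cdots\geq0$ with $\sum_j p_j\leq1$. With the remaining probability $p_*:=1-\sum_jp_j$ a ball falls in the {\it dust}, where it occupies a box of its own. We call $p$ {\it uniform} if it consists of $N$ entries $1/N$, for some finite $N$.

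The function $F(p):=\PP_p[K_n=k]$ is a polynomial in the power sums $\sum_jp_j^r$, $r\geq2$. It is therefore continuous on $\nabla$ in the product topology, and attains its maximum by compactness; see~\cite{Kingman}.

\begin{theorem}\label{T1}
There exists $n_0$ such that for all $n\geq n_0$ and $1\leq k<n$, every maximiser of $F$ on $\nabla$ is uniform. In particular, {\rm(\ref{main})} holds.
\end{theorem}

The case $k=1$ is obvious, so we assume $2\leq k<n$, with $n$ large. Put
$$L:=\log^2n.$$
The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $\tO(a)$ for $O(aL^C)$, and $\eps_n$ for a generic nonnegative quantity that is $O(n^{-A})$ for every $A$. All estimates are uniform in $k$ and in the frequencies.

\section{Poissonised setup}\label{s:poisson}

We need a slightly larger class of models. A {\it scheme} $q$ consists of boxes with frequencies $q_j$, $j\geq1$, dust of mass $q_*$, and a {\it void} box of mass $q_0$, the total mass being $1$. The void box receives balls but is never counted. Sums over $j$ exclude it. When needed, a superscript indicates the scheme.

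After $m$ balls let $K_m$ be the number of occupied boxes, and $U_m$ the number of singletons, that is of boxes with exactly one ball. The central quantity is
$$D_m:=\PP[K_m=k-1]-\PP[K_m=k-2].$$

\begin{lemma}\label{L-step}
With $s_m(i):=\EE[U_m;\,K_m=i]$,
\begin{equation}\label{step}
m(D_m-D_{m-1})=2s_m(k-1)-s_m(k)-s_m(k-2).
\end{equation}
\end{lemma}
\begin{proof}
Ball $m$ increases the count exactly when it is a singleton at time $m$. By exchangeability, as in the Good--Turing formula~\cite{Good}, we have $\PP[K_{m-1}=i-1,K_m=i]=s_m(i)/m$. Hence
$$m\big(\PP[K_m=i]-\PP[K_{m-1}=i]\big)=s_m(i)-s_m(i+1).$$
Subtract the instance $i=k-2$ from the instance $i=k-1$.
\end{proof}

Now let the balls arrive at the epochs $S_1<S_2<\cdots$ of a unit Poisson process $P$, so that distinct boxes are filled independently. The counts $K(t)$ and $U(t)$ at time $t$ have means
$$\Phi(t)=q_*t+\sum_j(1-e^{-tq_j}),\qquad \Phi_1(t)=t\Phi'(t).$$
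Put $\Lambda(t):=t-\Phi(t)$. An omitted time argument always means $t=n$. With $\omega_j:=nq_j$ and
$$v(\omega):=e^{-\omega}(1-e^{-\omega}),\qquad \lambda(\omega):=\omega-1+e^{-\omega},$$
we have
\begin{align*}
V&:=\Var[K(n)]=\Phi(2n)-\Phi(n)=nq_*+\sum_jv(\omega_j),\\
\Lambda&=nq_0+\sum_j\lambda(\omega_j).
\end{align*}

For de-Poissonisation we use the window $J:=[n-L\sqrt n,\,n+L\sqrt n]$. The Chernoff bound gives
\begin{equation}\label{window}
\PP[(1-\delta)S_m\notin J]\leq\eps_n\quad\text{for } n-3\leq m\leq n,\quad 0\leq\delta\leq L/n.
\end{equation}
Following~\cite{DGM}, an {\it $r$-record} is the arrival of the $r$th ball in a box. The pair $(K(t),U(t))$ changes only at $1$- and $2$-records. By Proposition~4 in~\cite{DGM}, with the dust added, their total intensity at time $t$ is
\begin{equation}\label{intensity}
q_*+\sum_jq_j(1+tq_j)e^{-tq_j}.
\end{equation}

\begin{lemma}\label{L-single}
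For every scheme and $m\in\{n-2,n-1\}$,
$$V\leq\Phi_1\leq 2LV+1,\quad \EE[U_m]=\Phi_1+O(1),\quad \Var[U_m]\leq CL(1+\Phi_1).$$
\end{lemma}
\begin{proof}
We have $v(\omega)\leq\omega e^{-\omega}\leq(1+\omega)v(\omega)$, and the boxes with $\omega_j>L$ contribute at most $ne^{-L}$ to $\Phi_1$. This gives the first claim. The second follows from $|m(1-x)^{m-1}-ne^{-nx}|\leq C$ for $x\in[0,1]$.

Removing a ball changes $U_m$ only if its box has at most two balls, and then by one. By the Efron--Stein inequality (Theorem~3.1 in~\cite{BLM}),
$$\Var[U_m]\leq\EE[U_m]+\sum_jm(m-1)q_j^2(1-q_j)^{m-2}.$$
The terms with $\omega_j\leq L$ sum to at most $2L\,\EE[U_m]$, and the others to at most $\eps_n$.
\end{proof}

\section{The Bernstein function and the variance}\label{s:bernstein}

In this section $p\in\nabla$, so there is no void box. Put
$$W:=\min(V,\Lambda),\qquad \sigma^2:=\Var[K_n],$$
and let $\varphi$ be the standard normal density. Hwang and Janson proved that, uniformly in $n$, $p$ and $i$,
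\begin{gather}
\EE[K_n]=\Phi+O(1),\qquad c(1+W)\leq1+\sigma^2\leq C(1+W),\label{HJ1}\\
\left|\PP[K_n=i]-\frac1\sigma\,\varphi\left(\frac{i-\EE[K_n]}{\sigma}\right)\right|\leq\frac{C}{\sigma^2}\qquad(\sigma>0).\label{HJ2}
\end{gather}
See Theorems 2.1 and 2.3, Lemma~4.1 and Proposition~4.3 in~\cite{Hwang}. Dust is included by splitting it into many equal boxes and passing to the limit, as in their Remark~2.1.

The next result shows that for a maximiser the value $k$ is typical.

\begin{prop}\label{P-typical}
We have $M(n,k)\geq1/n$, and every maximiser $p$ satisfies
$$F(p)\geq c(1+W)^{-1/2},\qquad |k-\Phi|\leq C(1+W)^{3/4}.$$
\end{prop}
\begin{proof}
The function $\psi(x):=\min(n-x,\,xe^{-n/x})$ is $1$-Lipschitz on $(0,n]$. Apply Jensen's inequality with weights $(1-e^{-\omega_j})/\Phi$ at the points $\omega_j$ and weight $np_*/\Phi$ at $0$. It gives $V\geq\Phi e^{-n/\Phi}$, hence
\begin{equation}\label{lower}
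W\geq\psi(\Phi)\quad\text{for every }p.
\end{equation}
For uniform $p$ and $\omega=n/N$ we have $V=\Phi e^{-\omega}$ and $n/\Phi=\omega/(1-e^{-\omega})\leq\omega+1$. In this case, therefore, $W\leq e\,\psi(\Phi)$. Also, with $w:=1+W$, relation (\ref{HJ1}) yields for every $p$
\begin{equation}\label{cheb}
(k-\Phi)^2F(p)\leq\EE[(K_n-\Phi)^2]\leq Cw.
\end{equation}

The ratios $\rho_i:=S(n,i-1)/S(n,i)$ increase with $i$, because the Stirling polynomial has only real zeros~\cite{Harper}. For $N$ equiprobable boxes the ratio $\PP[K_n=i]/\PP[K_n=i-1]$ equals $(N-i+1)/\rho_i$. Thus for $N=k+\lfloor\rho_k\rfloor$ the value $k$ is a mode, and $M(n,k)\geq1/n$.

For this uniform scheme Chebyshev's inequality gives $F\geq cw^{-1/2}$. By (\ref{cheb}) we then have $|k-\Phi|\leq Cw^{3/4}$, so $w\leq1+e\,\psi(k)+Cw^{3/4}$. Writing $\Psi:=1+\psi(k)$, we obtain $w\leq C\Psi$, and consequently $M(n,k)\geq c\Psi^{-1/2}$.

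Now let $p$ be a maximiser, so that $F(p)\geq c\Psi^{-1/2}$. By (\ref{lower}) and (\ref{cheb}), its parameters satisfy
$$\Psi\leq w+|k-\Phi|\leq w+Cw^{1/2}\Psi^{1/4}.$$
Since $w\geq1$, this implies $\Psi\leq Cw$. The first bound follows, and (\ref{cheb}) gives the second.
\end{proof}

\section{Conditions of optimality}\label{s:optimal}

Fix a maximiser $p$ and write $F=F(p)$. Realise the balls as an i.i.d.\ sample $X_1,X_2,\ldots$ from a measure $\mu$ on $[0,1]$ whose atoms have masses $p_j$. Define
\begin{align*}
h(u)&:=\PP[\,|\{u,X_2,\ldots,X_n\}|=k\,],\\
H(u,u')&:=\PP[\,|\{u,u',X_3,\ldots,X_n\}|=k\,],
\end{align*}
and $G:=F-H$. The atoms of $\mu$ are called {\it admissible} points. If $p_*>0$, all other points are admissible too.

\begin{lemma}\label{L-opt}
For every admissible $u$ we have $h(u)=F$ and $\int G(u,\cdot)\,\dd\mu=0$. The kernel $G$ is positive semidefinite on each finite set of admissible points that contains at most one non-atom.
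\end{lemma}
\begin{proof}
Let $\eta$ be a finite signed measure of total mass zero, with $\mu+t\eta\geq0$ for small $t>0$. Under $\mu+t\eta$ the probability of $k$ distinct values is
$$F+nt\int h\,\dd\eta-\binom n2t^2\iint G\,\dd\eta\,\dd\eta+O(t^3),$$
and it cannot exceed $F$. The choice $\dd\eta=(h-F)\,\dd\mu$ shows that $h=F$ $\mu$-almost everywhere. As $h$ is constant on the non-atoms, $h=F$ at all admissible points. The integral of $G(u,\cdot)$ equals $F-h(u)$, so it vanishes.

Given points $u_i$ as in the statement and real $a_i$, take $\eta=\sum_ia_i(\delta_{u_i}-\mu)$. After changing all signs if necessary, the coefficient of the non-atom is nonnegative, so $\eta$ is allowed. The linear term vanishes, and the double integral equals $\sum_{i,j}a_ia_jG(u_i,u_j)$. This sum must therefore be nonnegative.
\end{proof}

Let $a$ be an atom of the largest mass $y:=p_1$. It exists because $F>0$ and $k<n$. Let $b\neq a$ be an admissible point, with mass $x\in[0,y]$. Denote by $\bar p$ the scheme in which $a$ and $b$ together form the void box. For $0\leq\delta\leq x+y$, $\delta<1$, let $q$ be obtained from $\bar p$ by reducing the void mass by $\delta$ and dividing all masses by $1-\delta$.

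\begin{prop}\label{P-tie}
Suppose that $n$ is large and the maximiser $p$ is not uniform. Then one can choose $b$, $\delta\leq L/n$ and $m\in\{n-2,n-1\}$ so that
\begin{equation}\label{tie}
|D^q_m|\leq\eps_n,\qquad D^q_{m-1}\geq-\eps_n,\qquad \PP[K^{\bar p}_{n-2}=k-2]\geq F-\eps_n.
\end{equation}
If $y\leq L/n$, one can take $m=n-2$.
\end{prop}
\begin{proof}
Let $B_r(i)$ be the probability that $r$ balls all avoid $a,b$ and take exactly $i$ distinct values. Define the polynomials
$$g_m(i,z):=\sum_{r=0}^m\binom mrz^{m-r}B_r(i),\qquad d_m(z):=g_m(k-1,z)-g_m(k-2,z).$$
Then
$$d_m'=m\,d_{m-1},\qquad D_m^q=(1-\delta)^{-m}d_m(x+y-\delta).$$
Distinguishing whether or not $a$ is hit, we see that $b$ and $m$ further balls give $k$ distinct values with probability
$$g_m(k-1,x)+g_m(k-2,x+y)-g_m(k-2,x).$$
The same formula holds with the roles of $(a,y)$ and $(b,x)$ exchanged. Moreover,
$$H(a,b)=g_{n-2}(k-2,x+y)=\PP[K^{\bar p}_{n-2}=k-2].$$
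Using $h(a)=h(b)$, we arrive at
\begin{equation}\label{three}
\begin{gathered}
d_{n-1}(x)=d_{n-1}(y),\\
d_{n-2}(x)=G(a,b)-G(b,b),\qquad d_{n-2}(y)=G(a,b)-G(a,a).
\end{gathered}
\end{equation}

\vspace{2mm}\noindent
{\bf Case 1:} $y\leq L/n$.

Let $I$ be the set of atoms of mass $y$. Since $p$ is not uniform, $\mu(I)<1$. By symmetry all row sums of $G$ on $I\times I$ are equal, so they are nonnegative by Lemma~\ref{L-opt}. As $\int G(a,\cdot)\,\dd\mu=0$, there is an admissible $b\notin I$ with $G(a,b)\leq0$. For this point $x<y$ and $H(a,b)\geq F$.

Since $G(b,b)\geq0$, relations (\ref{three}) give
$$d_{n-2}(x)\leq0,\qquad\int_x^yd_{n-2}(z)\,\dd z=0.$$
The polynomial $d_{n-2}$ either vanishes identically or is positive somewhere in $(x,y)$. In both cases there is $z\in[x,y]$ with $d_{n-2}(z)=0$ and $d_{n-3}(z)\geq0$. Take $m=n-2$ and $\delta=x+y-z\leq y$.

\vspace{2mm}\noindent
{\bf Case 2:} $y>L/n$.

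We claim that some admissible $b$ has mass $x\leq3(\log n)/n$. Otherwise there is no dust, there are fewer than $n$ atoms, and all are hit with probability at least $1-n^{-2}$. Since $F\geq1/n$, the number of atoms is $k$. For any atom $b\neq a$ the function $d_{n-1}(z)=-g_{n-1}(k-2,z)$ is then strictly decreasing for $z\geq0$. By (\ref{three}) this forces $x=y$, so $p$ is uniform, a contradiction.

Choose such a point $b$. Observe that $\int H(u,u)\,\mu(\dd u)=\PP[K_{n-1}=k]$, and that this probability differs from $h(a)=F$ by at most $(1-y)^{n-1}$. The diagonal of $G$ is nonnegative at admissible points, whence
$$0\leq y\,G(a,a)\leq\int G(u,u)\,\mu(\dd u)\leq(1-y)^{n-1}\leq\eps_n.$$
Thus $G(a,a)\leq\eps_n$. Positive semidefiniteness and $G(b,b)\leq1$ give $|G(a,b)|\leq\eps_n$. From (\ref{three}),
$$|d_{n-2}(y)|\leq\eps_n,\qquad |d_{n-1}(y)|=|d_{n-1}(x)|\leq(1-y)^{n-1}\leq\eps_n.$$
Take $m=n-1$ and $\delta=x$. The normalising factor satisfies $(1-x)^{-n}\leq n^4$, so (\ref{tie}) follows.
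\end{proof}

The scheme $q$ is close to $p$. To realise it, discard each ball at $a$ or $b$ independently with probability $\delta/(x+y)$, and do not count these two boxes. On average at most $2L$ balls are discarded before $m$ are retained. In this coupling
\begin{equation}\label{close1}
\EE|K_m^q-K_n^p|\leq CL.
\end{equation}
In continuous time the construction gives $K^{\bar p}(t)=K^q((1-\delta)t)$. As $0\leq\Phi'\leq1$, it follows that $|\Phi^q(t)-\Phi^p(t)|\leq CL$ for $t\leq2n$, and so
\begin{equation}\label{close2}
|V^q-V^p|+|\Lambda^q-\Lambda^p|\leq CL.
\end{equation}

One might hope to exclude (\ref{tie}) by a monotone likelihood ratio property of $K_m$, but this property fails. For one box of mass $x\to0$ together with dust, and fixed $m\geq2$, the ratio $\PP[K_r=m]/\PP[K_r=m-1]$ has order $x^{-2}$ at $r=m$ and only $x^{-1}$ at $r=m+1$. This is why we turn to asymptotics.

\section{Small variance: de-Poissonisation}\label{s:small}

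In this section and the next, $p$ is a nonuniform maximiser, and $q,m,\delta$ are as in Proposition~\ref{P-tie}.

\subsection{Few repetitions}

\begin{prop}\label{P-birthday}
For large $n$, a nonuniform maximiser has $\Lambda^p\geq L^3$.
\end{prop}
\begin{proof}
Suppose $\Lambda^p<L^3$. By Proposition~\ref{P-typical}, $l:=n-k$ satisfies $1\leq l=\tO(1)$.

Consider first any scheme $q$ with $\Lambda=\tO(1)$. The process $P(t)-K(t)$ is nondecreasing, with mean $\Lambda(t)$. The derivative $\Lambda'$ is nonnegative, nondecreasing and concave, so $\Lambda'(t)\leq2\Lambda'(n)\leq4\Lambda/n$ for $t\leq2n$. Hence the process has a jump in $J$ with probability $\tO(n^{-1/2})$.

Given the first arrival times in all counted boxes, $P(n)-K(n)$ is Poisson with mean
$$Y:=nq_0+\sum_j(\omega_j-E_j)_+,$$
where the $E_j$ are independent standard exponential variables. Put $f_r(z):=e^{-z}z^r/r!$ and $f_{-1}:=0$; these functions are $1$-Lipschitz. By (\ref{window}),
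\begin{equation}\label{mixed}
\PP[i-K_i=r]=\EE[f_r(Y)]+\tO(n^{-1/2}),\qquad n-3\leq i\leq n.
\end{equation}

For $N=\lceil n^2/(2l)\rceil$ equiprobable boxes we have $\EE[Y]=l+\tO(1/n)$ and $\Var[Y]\leq N(n/N)^3=\tO(1/n)$. Comparing the maximiser with this scheme gives
$$\EE[f_l(l)-f_l(Y^p)]=\tO(n^{-1/2}).$$
Let $\eta:=n^{-1/8}$. The function $f_l$ is maximal at $l$, and $f_l(l)-f_l(z)\geq c\eta^2l^{-3/2}$ when $|z-l|\geq\eta$. Therefore
\begin{equation}\label{conc}
\PP[\,|Y^p-l|\geq\eta\,]=\tO(n^{-1/4})\leq\eta.
\end{equation}

The summand $(ny-E_1)_+$ is independent of the rest of $Y^p$. Its law has an atom $e^{-ny}$ at zero and otherwise a density bounded by $1$. Thus (\ref{conc}) implies $1-\eta\leq e^{-ny}+2\eta$, that is $ny=O(\eta)$. In particular $m=n-2$.

Construct $Y^p$ and $Y^q$ from the same exponential variables. The void box and the boxes $a,b$ contribute $O(\eta)$ to $\EE|Y^q-Y^p|$. Rescaling the other boxes contributes at most $\Lambda^p(n/(1-\delta))-\Lambda^p(n)=\tO(1/n)$. Together with (\ref{conc}), this gives $\EE[f_r(Y^q)]=f_r(l)+O(\eta)$ for every $r$. By (\ref{close2}) we may apply (\ref{mixed}) to $q$, and obtain
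$$D^q_{n-3}=f_{l-2}(l)-f_{l-1}(l)+O(\eta)=-\frac{f_l(l)}{l}+O(\eta)\leq-c\,l^{-3/2}.$$
This contradicts (\ref{tie}).
\end{proof}

\subsection{Few singletons}

\begin{prop}\label{P-coupon}
For large $n$, a nonuniform maximiser has $V^p\geq L^3$.
\end{prop}
\begin{proof}
Suppose $V^p<L^3$, so that $F\geq cL^{-3/2}$ by Proposition~\ref{P-typical}. Below, quantities without a superscript refer to $q$. By (\ref{close2}) and Lemma~\ref{L-single}, the quantities $V$, $\Phi_1$ and $\EE[U_m^2]$ are $\tO(1)$. So is $\EE[U(n)^2]\leq\Phi_1+\Phi_1^2$.

For $t\in J$ and $\omega_j\leq L$ we have $e^{-tq_j}\leq2e^{-\omega_j}$. Hence on $J$ the intensity (\ref{intensity}) is at most $CL\Phi_1/n+\eps_n$. The pair $(K(t),U(t))$ is therefore constant on $J$ with probability $1-\tO(n^{-1/2})$. By (\ref{window}), with probability $1-\tO(n^{-1/2})$,
$$(K_m,U_m)=(K(n),U(n))\quad\text{and}\quad K^{\bar p}_{n-2}=K(n).$$

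Write $r:=k-2$, $\pi(i):=\PP[K(n)=i]$ and $s(i):=\EE[U(n);\,K(n)=i]$. From (\ref{tie}),
\begin{equation}\label{ptie}
d:=\pi(r+1)-\pi(r)=\tO(n^{-1/2}),\qquad\pi(r)\geq cL^{-3/2}.
\end{equation}
By (\ref{step}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{pstep}
m(D_m-D_{m-1})=2s(r+1)-s(r)-s(r+2)+\tO(n^{-1/4}).
\end{equation}

Let $\pi_j$ be the law of $K(n)$ with box $j$ omitted, and put
$$\beta_j:=1-e^{-\omega_j},\qquad u_j:=\omega_je^{-\omega_j},\qquad v_j:=v(\omega_j).$$
For the rest of the proof include the dust as an extra index, with $\pi_*=\pi$, $\beta_*=0$ and $u_*=v_*=nq_*$. Independence of the boxes gives
\begin{align}
\pi(i)&=(1-\beta_j)\pi_j(i)+\beta_j\pi_j(i-1),\label{id1}\\
s(i)&=\sum_ju_j\pi_j(i-1),\label{id2}\\
(i-\Phi)\pi(i)&=\sum_jv_j\big(\pi_j(i-1)-\pi_j(i)\big).\label{id3}
\end{align}
By (\ref{id2}), the main term in (\ref{pstep}) equals $\sum_ju_j\gamma_j$, where
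$$\gamma_j:=2\pi_j(r)-\pi_j(r-1)-\pi_j(r+1).$$

Each $\pi_j$ is log-concave, being a convolution of Bernoulli laws and a Poisson law. Substituting (\ref{id1}), we find
$$0\leq\pi_j(r)^2-\pi_j(r-1)\pi_j(r+1)=\gamma_j\big(\pi(r)+(1-\beta_j)d\big)+d^2.$$
Since $|d|\leq\pi(r)/2$, it follows that $\gamma_j\geq-|d|$.

Next, (\ref{id3}) at $i=r$ gives $|r-\Phi|\leq V/\pi(r)=\tO(1)$. Subtracting that instance of (\ref{id3}) from the one at $i=r+1$ gives
$$\sum_jv_j\gamma_j=\pi(r+1)+(r-\Phi)d.$$
Finally, $u_j\geq v_j$ and $\sum_ju_j=\Phi_1$, so
$$\sum_ju_j\gamma_j\geq\sum_jv_j\gamma_j-|d|\Phi_1=\pi(r)+\tO(n^{-1/2}).$$
By (\ref{ptie}) and (\ref{pstep}) we get $m(D_m-D_{m-1})\geq cL^{-3/2}$, which contradicts (\ref{tie}).
\end{proof}

\section{Large variance: Gaussian approximation}\label{s:gauss}

The error in (\ref{HJ2}) is too large to resolve the second difference in (\ref{step}). We therefore work with Fourier transforms, using the two-variable approach of~\cite{Hwang}. Throughout this section $\sigma^2=\Var[K_n^p]$ and $W=W^p$, while all other quantities without a superscript refer to $q$.

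\begin{lemma}\label{L-fourier}
If $W\geq L^3$, then for large $n$ and $|\theta|\leq\pi$,
$$\big|\EE[e^{\ii\theta K_m}]\big|\leq Ce^{-c\sigma^2\theta^2},\qquad
\big|\EE[U_me^{\ii\theta K_m}]\big|\leq C\Phi_1e^{-c\sigma^2\theta^2}+\eps_n.$$
\end{lemma}
\begin{proof}
Since $\PP[P(n)=m]\geq c/\sqrt n$, Fourier inversion gives, for integrable $\xi$,
\begin{equation}\label{inversion}
\big|\EE[\xi\,|\,P(n)=m]\big|\leq C\sqrt n\int_{-\pi}^{\pi}\big|\EE[\xi e^{\ii\tau P(n)}]\big|\,\dd\tau.
\end{equation}
Let $A(x):=1-\cos x$. For $\xi=e^{\ii\theta K(n)}$ the last expectation factorises over the boxes. The factors of the dust and the void box have moduli $e^{-nq_*A(\theta+\tau)}$ and $e^{-nq_0A(\tau)}$. By Lemma~\ref{L-app} in the Appendix, the modulus of the product is at most
\begin{equation}\label{product}
\exp\big(-c\,[VA(\theta+\tau)+\Lambda A(\tau)]\big).
\end{equation}

We have $V+\Lambda\geq n/2$, because $v(\omega)+\lambda(\omega)=\omega-(1-e^{-\omega})^2\geq\omega/2$. In view of (\ref{close2}), both coefficients in the square bracket are at least $W/2$, and one is at least $n/5$. This stays true if we omit one factor with $\omega_j\leq L$. As $A(\theta)\leq2A(\theta+\tau)+2A(\tau)$, the bracket is at least
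$$WA(\theta)/8+nA(\tau')/10,$$
where $\tau'$ is $\theta+\tau$ or $\tau$, according to which coefficient is larger. Integration in (\ref{inversion}), together with (\ref{HJ1}), proves the first bound.

For $\xi=U(n)e^{\ii\theta K(n)}$, split $U(n)$ over the boxes. In modulus, box $j$ contributes $\omega_je^{-\omega_j}$ times the product with its own factor omitted, and the dust contributes $nq_*$ times the full product. The preceding estimate applies to the dust and to all boxes with $\omega_j\leq L$. The other boxes contribute at most $Cn^{3/2}e^{-L}$ to (\ref{inversion}).
\end{proof}

\begin{prop}\label{P-gauss}
For large $n$, a nonuniform maximiser has $W^p<L^3$.
\end{prop}
\begin{proof}
Suppose there are nonuniform maximisers with $W\geq L^3$ for arbitrarily large $n$. Then $cL^{3/2}\leq\sigma\leq n$, and $F\geq c/\sigma$ by Proposition~\ref{P-typical}. By (\ref{HJ2}), the ratio $(k-1-\EE[K_n^p])/\sigma$ is bounded. Pass to a subsequence along which it converges to some $\alpha$.

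Relation (\ref{HJ2}) implies asymptotic normality of $K_n^p$. Since $L/\sigma\to0$, the coupling (\ref{close1}) shows that $Z:=(K_m-k+1)/\sigma$ satisfies
$$\EE[e^{\ii tZ}]\to e^{-\ii t\alpha-t^2/2},\qquad t\in{\mathbb R}.$$
By Lemma~\ref{L-single} and (\ref{close2}), $\Phi_1\geq L^3/2$ and $\EE|U_m/\Phi_1-1|\to0$. Hence $\EE[U_me^{\ii tZ}]/\Phi_1$ has the same limit.

Lemma~\ref{L-fourier} justifies dominated convergence in
$$\sigma^2D_m=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\sigma(1-e^{\ii t/\sigma})\,\EE[e^{\ii tZ}]\,\dd t\to\varphi'(\alpha).$$
By (\ref{tie}) the limit is zero, so $\alpha=0$. In the same way, (\ref{step}) gives
\begin{align*}
\frac{\sigma^3m}{\Phi_1}(D_m-D_{m-1})
&=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}2\sigma^2\Big(1-\cos\frac t\sigma\Big)\frac{\EE[U_me^{\ii tZ}]}{\Phi_1}\,\dd t\\
&\to\frac1{2\pi}\int_{-\infty}^{\infty}t^2e^{-t^2/2}\,\dd t>0.
\end{align*}
Here the term $\eps_n$ in Lemma~\ref{L-fourier} contributes at most $C\sigma^3\eps_n\to0$. But (\ref{tie}) bounds the left-hand side from above by $\eps_n$, a contradiction.
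\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $W^p=\min(V^p,\Lambda^p)$, the conclusions of Propositions~\ref{P-birthday}, \ref{P-coupon} and~\ref{P-gauss} are incompatible. Hence there is no nonuniform maximiser once $n$ exceeds an absolute constant.
\end{proof}

\section{Random frequencies and graphs}

By de Finetti's theorem, an infinite exchangeable sequence of real random variables is i.i.d.\ given its directing measure. Applying Theorem~\ref{T1} conditionally yields the following.

\begin{cor}
Let $n\geq n_0$ and $1\leq k<n$. The first $n$ terms of an infinite exchangeable sequence take exactly $k$ distinct values with probability at most $M(n,k)$. Equality holds if and only if the directing measure is almost surely uniform on a finite set whose size maximises $(N)_k/N^n$.
\end{cor}

The bound extends from partitions to arbitrary graphs. Schelp and Thomason~\cite{ST} proved that a nonnegative linear combination of induced counts of complete multipartite graphs is maximised, among graphs of a given order, by a complete multipartite graph.

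\begin{cor}
Let $n\geq n_0$ and $2\leq k<n$. Among graphs on $r$ vertices, the largest proportion of $n$-sets inducing a complete multipartite graph with exactly $k$ nonempty parts tends to $M(n,k)$ as $r\to\infty$. The limit is attained by Tur\'an graphs.
\end{cor}
\begin{proof}
By~\cite{ST} it suffices to consider complete multipartite graphs. If the parts have relative sizes $p_j$, the proportion in question is the probability that $n$ vertices drawn without replacement meet exactly $k$ parts. It differs from $F(p)$ by at most $\binom n2/r$. Theorem~\ref{T1} gives the upper bound, and $N$ nearly equal parts, with $N$ optimal in (\ref{main}), attain the limit.
\end{proof}

\section*{Appendix}

\begin{lemma}\label{L-app}
Let $X$ be Poisson with mean $\omega>0$, and let $A(x)=1-\cos x$. For all real $\theta,\tau$, the quantity $\chi:=\EE[\exp(\ii\theta{\bf 1}_{\{X\geq1\}}+\ii\tau X)]$ satisfies
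$$|\chi|\leq\exp\big(-c\,[v(\omega)A(\theta+\tau)+\lambda(\omega)A(\tau)]\big).$$
\end{lemma}
\begin{proof}
Regard $X$ as the number of points of a unit Poisson process in $[0,\omega]$. Conditioning on the first point $E$ gives $|\chi|\leq\EE[e^{-YA(\tau)}]$, where $Y=(\omega-E)_+$. For $0\leq t\leq1/2$, the derivative of the concave function $-\log\EE[e^{-tY}]$ is at least its value at $1/2$, namely
$$\frac{\int_0^\omega ze^{z/2}\,\dd z}{1+\int_0^\omega e^{z/2}\,\dd z}.$$
This is positive and continuous in $\omega$, and is asymptotic to $\lambda(\omega)$ at both $0$ and $\infty$. Since $A(\tau)/4\leq1/2$, there is an absolute $\gamma\in(0,1)$ with
$$|\chi|\leq\EE[e^{-YA(\tau)/4}]\leq\exp\big(-\gamma\lambda(\omega)A(\tau)\big).$$

For a second bound, write $1-|\chi|^2$ using two independent copies of $X$, and retain the outcomes where exactly one of them is zero. This gives
$$1-|\chi|^2\geq2e^{-\omega}\,\EE[A(\theta+X\tau);\,X\geq1].$$
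For integer $r\geq1$ we have $A(\theta+r\tau)\geq A(\theta+\tau)/2-(r-1)^2A(\tau)$. Also
$$e^{-\omega}\,\EE[(X-1)^2;\,X\geq1]\leq\omega^2e^{-\omega}\leq2\lambda(\omega).$$
Consequently
$$|\chi|\leq\exp\big(-v(\omega)A(\theta+\tau)/2+2\lambda(\omega)A(\tau)\big).$$
The geometric mean of the two bounds, with weight $\gamma/8$ on the second, proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart (2013). {\it Concentration inequalities}, Oxford University Press.

\bibitem{DGM} Z.~Derbazi, A.~Gnedin and A.~Marynych (2023). Records in the infinite occupancy scheme, arXiv preprint.

\bibitem{GHP} A.~Gnedin, B.~Hansen and J.~Pitman (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws, {\it Probab. Surv.} {\bf 4}, 146--171.

\bibitem{Good} I.~J.~Good (1953). The population frequencies of species and the estimation of population parameters, {\it Biometrika} {\bf 40}, 237--264.

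\bibitem{Harper} L.~H.~Harper (1967). Stirling behavior is asymptotically normal, {\it Ann. Math. Statist.} {\bf 38}, 410--414.

\bibitem{Harris} B.~Harris (1968). Statistical inference in the classical occupancy problem: unbiased estimation of the number of classes, {\it J. Amer. Statist. Assoc.} {\bf 63}, 837--847.

\bibitem{Hwang} H.-K.~Hwang and S.~Janson (2008). Local limit theorems for finite and infinite urn models, {\it Ann. Probab.} {\bf 36}, 992--1022.

\bibitem{Karlin} S.~Karlin (1967). Central limit theorems for certain infinite urn schemes, {\it J. Math. Mech.} {\bf 17}, 373--401.

\bibitem{Kingman} J.~F.~C.~Kingman (1978). The representation of partition structures, {\it J. London Math. Soc.} {\bf 18}, 374--380.

\bibitem{LMZ} X.~Liu, J.~Ma and Tianming Zhu (2026). The inducibility of Tur\'an graphs, arXiv:2601.10548.

\bibitem{LMR} X.~Liu, D.~Mubayi and C.~Reiher (2023). The feasible region of induced graphs, {\it J. Combin. Theory Ser. B} {\bf 158}, 105--135.

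\bibitem{OSVZ} A.~Orlitsky, N.~P.~Santhanam, K.~Viswanathan and J.~Zhang (2004). On modeling profiles instead of values, {\it Proc. 20th Conference on Uncertainty in Artificial Intelligence}, 426--435.

\bibitem{ST} R.~H.~Schelp and A.~Thomason (1998). A remark on the number of complete and empty subgraphs, {\it Combin. Probab. Comput.} {\bf 7}, 217--219.

\bibitem{Zhu} Theodore Zhu (2022). The distribution of the number of distinct values in a finite exchangeable sequence, {\it Electron. J. Probab.} {\bf 27}, 1--25. First preprint version: arXiv:2103.07518v1.

\end{thebibliography}
\end{document}
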